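\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\wock}{\omega_1^{\textup{CK}}}
\newcommand{\mhat}{\hat m}

\title[A $\Sigma^1_1$-Complete Orbit]{A Short Construction of a
$\Sigma^1_1$-Complete Orbit of Computably Enumerable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cholak, Downey, and Harrington
that membership in one orbit of $\E$, the lattice of c.e.\ sets, can be
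$\Sigma^1_1$-complete. The proof uses no extension theorem, no maximal
sets, and no splitting theorem. One construction on the binary tree,
applied repeatedly, builds all the sets. The automorphisms are
permutations of $\omega$ which we write down, and orbits are told apart
by taking limit points in the Stone space of the computable sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be the lattice of computably enumerable (c.e.) subsets of
$\omega$, ordered by inclusion.

\begin{definition}
Two c.e.\ sets $A$ and $\hat A$ are \emph{automorphic}, written
$A\approx\hat A$, if some automorphism of $\E$ sends $A$ to $\hat A$.
\end{definition}

Slaman and Woodin conjectured in 1989 that $\approx$ is a
$\Sigma^1_1$-complete relation on indices. The following stronger
statement is the main theorem of \cite{CDH}. Our purpose is to give it a
simpler proof.

\begin{theorem}[Cholak, Downey, and Harrington]\label{main}
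For some c.e.\ set $A$, the set $\{i: W_i\approx A\}$ is
$\Sigma^1_1$-complete under many-one reducibility.
\end{theorem}

For its consequences, such as the existence of orbits which are not
elementarily definable, see \cite{CDH,CDHsurvey}. We do not revisit the
separate results of \cite{CDH} on properly $\Delta^0_\alpha$ orbits and
hemimaximal degrees.

\subsection{Why Another Proof?}

The proof in \cite{CDH}, the only earlier one we know of, has three
expensive parts. Its automorphisms come from Theorem~5.10 of Cholak and
Harrington \cite{CH}, which rests on Cholak's Translation Theorem
\cite{Cholak} and Soare's Extension Theorem \cite{Soare74}. It recovers
a coded tree from $\E$ through an analysis of Friedberg splits of
maximal sets. And it runs a further $e$-state construction, across all
the coded trees at once, to meet atomicity and homogeneity requirements.
Two changes let us drop all three parts.

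First, an extension theorem matches up sets enumerated by an opponent,
whereas our sets are our own. We enumerate numbers in finite
\emph{packets}, one number into each of several sets, and obtain
automorphisms by permuting the members of each packet.

Second, there is no need to recover the coded tree. It is enough that
the orbit determines whether the tree has an infinite path. We attach a
closed set to each node so that, near a distinguished point, the set of a
parent is the set of limit points of the set of each child. An
automorphism then carries an infinite path to a chain of closed sets
from which another path can be read off.

\subsection{Earlier Work and Borrowed Ideas}

From \cite{CDH} we keep the plan of coding a tree with one c.e.\ set for
each node. We also keep the use of disjoint computable sets and error
sets built along a true path, and the covering property which lets an
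automorphism be assembled in pieces. Our Lemma~\ref{cover} is a form of
their Requirement~2.4. Such covering properties appear earlier in the
work on Herrmann sets \cite{CDHerr} and on special lists
\cite[Section~7]{CH}.

The pulling of balls descends from Friedberg's maximal set construction
\cite{Friedberg}. Piecing together computable permutations along a
decreasing sequence of computable sets is the idea of Lachlan's proof
that $\E$ modulo the finite sets has continuum many automorphisms.
Exchanging numbers which look alike to the first few c.e.\ sets is the
idea of Martin's proof that hypersimplicity is not invariant. For both,
see \cite[Chapter~XV]{Soare87}. We borrow these ideas, but we quote no
theorem about $\E$.

\begin{remark}
We have one more reason for not reusing the coding of \cite{CDH}. We
were unable to verify its atomicity requirement in the arXiv version.
In the notation there, sorting the balls of $D_\chi$ by the type of the
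node that enumerates them appears to give a split which lives in the
same sets $R_{\chi^-,i}$ as $D_\chi$, but in no $R_{\chi,i}$. Nothing
below depends on this point.
\end{remark}

\subsection{The Plan for Theorem~\ref{main}}

The source of $\Sigma^1_1$-completeness is the usual one. In
Section~\ref{trees} we derive it from classical theorems of Kleene and
Harrison.

\begin{theorem}[Folklore]\label{folklore}
For every $\Sigma^1_1$ set $C\subseteq\omega$ there is a uniformly
computable sequence of trees $T_m\subseteq\omega^{<\omega}$ such that
$T_m$ has an infinite path iff $m\in C$, and the trees $T_m$ with
$m\in C$ are all isomorphic.
\end{theorem}

Given any uniformly computable sequence of trees $T_m$, we do three
things.
\begin{enumerate}
\item \textbf{Coding:} We build a uniformly c.e.\ sequence of sets $A_m$
(Section~\ref{coding}).
\item \textbf{Same orbit:} If $T_m\cong T_{\mhat}$, then
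$A_m\approx A_{\mhat}$ (Lemma~\ref{same}).
\item \textbf{Paths are preserved:} If $A_m\approx A_{\mhat}$ and $T_m$
has an infinite path, then so does $T_{\mhat}$ (Lemma~\ref{paths}).
\end{enumerate}

These give Theorem~\ref{main}. Take $C$ to be $\Sigma^1_1$-complete, take
the trees of Theorem~\ref{folklore}, and let $A=A_{m_0}$ for some
$m_0\in C$. Then $A_m\approx A$ iff $m\in C$. So $C$ is many-one
reducible to $\{i:W_i\approx A\}$. The latter set is $\Sigma^1_1$, since
it is arithmetical to say that a function on indices induces an
automorphism taking $W_i$ to $A$.

\subsection{Notation}

We follow \cite{Soare87}. A tree is a nonempty set of strings closed
under initial segments. The empty string is $\lambda$, the parent of
$\chi$ is $\chi^-$, and the longest common initial segment of $\chi$ and
$\xi$ is $\chi\wedge\xi$. Juxtaposition is concatenation. The tree of
strings of length at most $h$ with entries less than $n$ is $n^{\le h}$.
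We use $\chi,\xi,\zeta$ for nodes of the trees being coded, and
$\alpha,\beta,\gamma$ for nodes of $2^{<\omega}$, where the construction
takes place. For a subset $F$ of a topological space, $F'$ is the set of
limit points of $F$. No Turing jumps occur.

\section{The Proof of Theorem~\ref{main}}

\subsection{Permutations and Boundaries}\label{prelim}

Call a permutation $\pi$ of $\omega$ \emph{admissible} if $\pi$ and
$\pi^{-1}$ take c.e.\ sets to c.e.\ sets. An automorphism of $\E$
permutes the singletons, which are the atoms of $\E$. Hence the
automorphisms are exactly the maps $W\mapsto\pi(W)$ with $\pi$
admissible.

Suppose $Q_0,\dots,Q_k$ and $\hat Q_0,\dots,\hat Q_k$ are partitions of
$\omega$ into infinite computable sets, with increasing enumerations
$q_i$ and $\hat q_i$. If each $\pi_i$ is admissible, then so is
$\bigcup_i\hat q_i\pi_iq_i^{-1}$. Call $q_i^{-1}(X)$ the \emph{trace} of
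$X$ on $Q_i$. Thus $X\approx\hat X$ whenever, for each $i$, the trace of
$X$ on $Q_i$ is automorphic to the trace of $\hat X$ on $\hat Q_i$.

Let $\U$ be the space of ultrafilters of the Boolean algebra of
computable sets. Its clopen sets are $[R]=\{p\in\U:R\in p\}$, for $R$
computable.

\begin{definition}
The \emph{boundary} of a c.e.\ set $X$ is the closed set
\[
\partial X=\{p\in\U: X\cap R\text{ is noncomputable for all }R\in p\}.
\]
\end{definition}

\begin{lemma}\label{boundary}
Let $X$ and $Y$ be c.e.\ and let $R$ be computable.
\begin{enumerate}
\item $p\notin\partial X$ iff some member of $p$ is contained in $X$ or
disjoint from $X$. Also $\partial R=\emptyset$ and
$\partial(X\cap R)=\partial X\cap[R]$.
\item $\partial(X\cup Y)\subseteq\partial X\cup\partial Y$, with equality
if $X\cap Y=\emptyset$.
\item An admissible $\pi$ induces a homeomorphism of $\U$, and
$\partial\pi(X)=\pi(\partial X)$. An increasing computable $r$ with range
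$R$ induces a homeomorphism of $\U$ onto $[R]$, and
$\partial r(X)=r(\partial X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q\in p$ and $X\cap Q$ is computable, then $p$ contains $X\cap Q$ or
$Q-X$. The rest of (1) and the inclusion in (2) follow. For the equality,
note that two disjoint c.e.\ sets with computable union are both
computable. For (3), $\pi$ preserves the computable sets, as these are
the complemented elements of $\E$, and $r$ matches the computable subsets
of $\omega$ with those of $R$.
\end{proof}

\subsection{The Construction}\label{construction}

\begin{definition}
An \emph{array} on a finite nonempty set $V$ is a computable map
$b\colon V\times\omega\to\omega$ which is one-to-one but not onto. Its
\emph{rows} are the c.e.\ sets $B_v=\{b(v,k):k\in\omega\}$. Let $\Lambda$
be a permutation of a set containing $V$. We say $b$ \emph{realizes}
$\Lambda$ if there is an admissible $\pi$ such that
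$\pi(b(v,k))=b(\Lambda v,k)$ for all $k$, whenever $v$ and $\Lambda v$
are both in $V$.
\end{definition}

The input to the construction is a computable sequence of finite nonempty
sets $V_0\subseteq V_1\subseteq\cdots$, given by canonical indices, and
a uniformly computable sequence of arrays $b_n$ on $V_n$, with rows
$B_{n,v}$. The members of $V=\bigcup_nV_n$ are called \emph{labels}. The
output, which we call the \emph{sum} of the $b_n$, will contain a copy of
each $b_n$, and these copies will converge to a point of $\U$.

Numbers are \emph{balls}, which sit at nodes of $2^{<\omega}$. A ball is
\emph{below} $\alpha$ if it sits at some $\beta\succeq\alpha$. Each node
keeps a \emph{list}, and a ball arriving at the node is appended to it.
To \emph{reset} a node is to discard its list and start an empty one.
Resetting moves no ball. Balls receive labels, and labels are never
removed.

Fix a computable function $g\colon\omega\to\omega$ which takes every
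value infinitely often, and a computable sequence
$\alpha_0,\alpha_1,\dots$ in which every node occurs infinitely often.
Stage $s$ has three steps.

\medskip
\emph{Step 1: A new ball.} Put the ball $s$ at the node $0^{g(s)}$.

\smallskip
\emph{Step 2: Pulling.} Let $\alpha=\alpha_s$, let $j$ be the number of
balls $\alpha$ has pulled so far, and let $\gamma=\alpha10^{g(j)}$. The
\emph{threshold} $t$ of $\alpha$ is the maximum of $|\gamma|$ and the
earlier stages at which $\alpha$ pulled a ball or was reset. Look for a
ball $x>t$ below $\alpha0$ which is in $W_{|\alpha|,s}$ and has no label
from $V_t$. If there is one, then $\alpha$ \emph{pulls} the least such
$x$: move $x$ to $\gamma$ and reset every node $\beta\succeq\alpha0$.

\smallskip
\emph{Step 3: Labeling.} Consider each node $\beta$ with a nonempty list
$x_0,\dots,x_l$, and let $n=|\beta|$. Consider each $k\le l$, not yet used
for this list, such that $b_n(v,k)\le l$ for all $v\in V_n$. Use $k$ by
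giving the ball $x_{b_n(v,k)}$ the label $v$, for every $v\in V_n$. These
balls form a \emph{packet}.

\medskip
Number the packets in the order they are formed. Let $d(v,i)$ be the ball
given the label $v$ in packet $i$, if there is one. The partial computable
function $d$ is the sum, and an index for it is found effectively from
the input. Let $D_v$ be the set of balls that ever receive the label $v$.
For finite $E\subseteq V$, let $D_E=\bigcup_{v\in E}D_v$.

\subsection{Along the True Path}

Four facts can be read directly from the rules.
\begin{enumerate}
\item[(a)] A ball leaves a node only when that node is reset. So the
balls on a node's current list sit at that node. As the $b_n$ are
one-to-one, a ball gets at most one label during a stay at a node.
\item[(b)] Every move is from below some $\alpha0$ to below $\alpha1$. So
a ball which stops being below a node is never below it again.
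\item[(c)] Because of the threshold, each node pulls balls in strictly
increasing order, and only nodes of length less than $x$ can pull $x$. So
each ball has a final position, its \emph{home}, and belongs to only
finitely many packets.
\item[(d)] A ball can come to be below $\alpha10^k$ only by being pulled
by $\alpha$, and below $0^k$ only as a new ball.
\end{enumerate}

Let $f_0=\lambda$. Let $f_{n+1}=f_n1$ if $f_n$ pulls infinitely many
balls, and let $f_{n+1}=f_n0$ otherwise. Only a pull by some $\alpha$ with
$\alpha0\preceq f_n$ can reset $f_n$ or remove a ball from below $f_n$.
This gives a fifth fact.
\begin{enumerate}
\item[(e)] The node $f_n$ is reset finitely often, and only finitely many
balls ever stop being below $f_n$.
\end{enumerate}

Let $Z_n$ be the set of balls whose home is some $\beta\succeq f_n$. Then
$\omega=Z_0\supseteq Z_1\supseteq\cdots$ and $\bigcap_nZ_n=\emptyset$. Let
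$r_n(0),r_n(1),\dots$ be the last list of $f_n$, and let $R_n$ be the set
of balls on it. These balls have home $f_n$, so we can define the error
set $G_n$ by
\[
Z_n=R_n\sqcup G_n\sqcup Z_{n+1}.
\]

\begin{lemma}\label{basic}
Fix $n$. (No uniformity in $n$ is claimed.)
\begin{enumerate}
\item The function $r_n$ is total, increasing, and computable. The sets
$Z_n$, $R_n$, and $G_n$ are computable.
\item A ball with a label from $V_n$ can be moved only to nodes of length
less than $n$. If it is in $Z_n$, it never moves after receiving that
label. So a ball in $Z_n$ equals $d(v,i)$ for at most one pair $(v,i)$
with $v\in V_n$, and the sets $D_v\cap Z_n$, for $v\in V_n$, are pairwise
disjoint.
\item If $v\in V_n$, then $D_v\cap R_n=r_n(B_{n,v})$. Otherwise
$D_v\cap R_n$ is computable.
\item From $x\in G_n$ we can compute a stage after which $x$ receives no
label. In particular, each $D_v\cap G_n$ is computable.
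\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (c) and (d), balls come to be below $f_n$ in increasing order. So
the set of balls which are ever below $f_n$ is computable, and by (e) it
differs finitely from $Z_n$. A ball arriving at $f_n$ was not below $f_n$
before, so $r_n$ is increasing. Either $f_n=0^n$, or $f_n=\alpha10^k$
where $\alpha$ pulls infinitely many balls. By the choice of $g$,
infinitely many balls arrive at $f_n$ in either case. So $r_n$ is total,
and it is computable given the last stage at which $f_n$ is reset.

(2) If a ball is moved to $\gamma$ with $|\gamma|\ge n$, then the
threshold $t$ is at least $n$, so the ball has no label from $V_n$ at
that time. This applies to the last move of any ball in $Z_n$. The rest
follows from (a).

(3) If $v\in V_n$, then by (2) a ball of $R_n$ can get the label $v$ only
at $f_n$, and Step~3 gives that label exactly to the balls
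$r_n(b_n(v,k))$. If $v\notin V_n$, a ball of $R_n$ is in $D_v$ iff it has
the label $v$ when it arrives at $f_n$.

(4) By (e), only finitely many balls of $G_n$ have home $f_n$, and we may
ignore them. If $f_{n+1}=f_n0$, the other balls of $G_n$ end below
$f_n1$, and by (d) there are finitely many of them.

If $f_{n+1}=f_n1$, the other balls end below $f_n0$. Given such an $x$,
wait for a stage $s$ at which $f_n$ pulls a ball and at the end of which
$x$ is below $f_n0$. Every $\beta\succeq f_n0$ has just been reset. So
$x$ is on no current list, and, since $x\le s$, no such $\beta$ will ever
pull $x$. A pull by any other node would remove $x$ from below $f_n0$,
which is impossible by (b). So $x$ never moves or receives a label again.
\end{proof}

\begin{lemma}[Covering]\label{cover}
For every c.e.\ set $W$, either $Z_n\subseteq W$ for all large $n$, or
there is a finite $E\subseteq V$ such that $W\cap Z_n\subseteq D_E$ for
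all large $n$.
\end{lemma}

\begin{proof}
Let $W=W_e$. If $f_{e+1}=f_e1$, then by (d) every ball of $Z_{e+1}$ was
pulled by $f_e$, so $Z_{e+1}\subseteq W$. Otherwise $f_e$ pulls finitely
often and is reset finitely often, so its threshold has a final value
$t$. Every $x>t$ in $W\cap Z_{e+1}$ receives a label from $V_t$, or else
$f_e$ would pull again. For large $n$, all members of $Z_n$ exceed $t$.
So we can take $E=V_t$.
\end{proof}

Let $\infty$ be the collection of computable sets which contain some
$Z_n$.

\begin{lemma}\label{infinity}
No $D_E$ contains a member of $\infty$. The collection $\infty$ is a
point of $\U$, and every other point lies in some $[R_n]$ or $[G_n]$. For
each $v\in V$,
\[
\partial D_v=\{\infty\}\cup\bigcup_{n\,:\,v\in V_n}r_n(\partial B_{n,v}).
\]
\end{lemma}

\begin{proof}
For large $n$ we have $E\subseteq V_n$. Since $b_n$ is not onto,
Lemma~\ref{basic}(3) gives $R_n\not\subseteq D_E$, and hence
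$Z_n\not\subseteq D_E$. It follows that the second case of
Lemma~\ref{cover} cannot hold both for a computable set and for its
complement. So $\infty$ is an ultrafilter. Any other ultrafilter omits
some $Z_N$, and so contains $R_n$ or $G_n$ for some $n<N$.

The set $D_v$ meets every $Z_n$ and contains none, so
$\infty\in\partial D_v$. Parts (3) and (4) of Lemma~\ref{basic} determine
$\partial D_v$ on each $[R_n]$ and $[G_n]$.
\end{proof}

\subsection{Building Automorphisms}

The next lemma takes the place of the extension theorem. The permutation
$\Lambda$ in it may be arbitrarily complex. This does no harm, because the
image of any one c.e.\ set will depend on only finitely much of
$\Lambda$.

\begin{lemma}[Gluing]\label{glue}
Let $\Lambda$ be a permutation of $V$ which every $b_n$ realizes. Then
there is an admissible $\pi$, mapping each $Z_n$ onto itself, such that
for each $v\in V$ and all large $N$ the following holds for all $i$.
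\begin{equation}\label{star}
\begin{gathered}
\text{If one of $d(v,i)$, $d(\Lambda v,i)$ is defined and in $Z_N$,}\\
\text{then both are, and $\pi(d(v,i))=d(\Lambda v,i)$.}
\end{gathered}
\end{equation}
If $V_0=V$, then \eqref{star} holds with $N=0$.
\end{lemma}

\begin{proof}
\emph{Defining $\pi$.} Let $\pi_n$ witness that $b_n$ realizes $\Lambda$.
On $R_n$, let $\pi=r_n\pi_nr_n^{-1}$.

For each finite $E\subseteq V$, fix a permutation $\Lambda_E$ of $E$ which
agrees with $\Lambda$ on $E\cap\Lambda^{-1}(E)$. We define $\pi$ on $G_n$
one packet at a time. For packet $i$, let $E$ be the set of $v\in V_n$
such that $d(v,i)$ is defined and in $G_n$, and let
\[
\pi(d(v,i))=d(\Lambda_Ev,i)\qquad(v\in E).
\]
Let $\pi$ fix the remaining balls of $G_n$. By Lemma~\ref{basic}(2), this
is a well-defined permutation of $G_n$. It is computable by
Lemma~\ref{basic}(4), since $V_n$ has only finitely many subsets $E$.

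So $\pi$ is a permutation of $\omega$ which maps each $R_n$, $G_n$, and
$Z_n$ onto itself.

\smallskip
\emph{Checking \eqref{star}.} Take the least $m$ with
$v,\Lambda v\in V_m$. A packet $i$ formed at a node $\beta\succeq f_m$ has
both members $d(v,i)$ and $d(\Lambda v,i)$. Call such a packet
\emph{spoiled} if one of these two balls moves afterward. By
Lemma~\ref{basic}(2), that ball stops being below $f_m$. So by (c) and
(e) there are finitely many spoiled packets, and there are none if $m=0$.
Let $N\ge m$ exceed the length of every node at which a spoiled packet
was formed.

Suppose $d(v,i)$ or $d(\Lambda v,i)$ is in $Z_N$. By
Lemma~\ref{basic}(2), packet $i$ was formed at the home
$\beta\succeq f_N$ of that ball. So the packet is not spoiled, and both
balls have home $\beta$. They also come from the same list. Hence, for
some $n\ge N$, both are in $R_n$ or both are in $G_n$. In the first case
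they are $r_n(b_n(v,k))$ and $r_n(b_n(\Lambda v,k))$ for some $k$, and
\eqref{star} holds by the choice of $\pi_n$. In the second case it holds
by the choice of $\Lambda_E$.

\smallskip
\emph{Checking that $\pi$ is admissible.} Let $W$ be c.e. For every $N$,
the set $\pi(W-Z_N)$ is c.e., being the union of the c.e.\ sets
$\pi(W\cap R_n)$ and $\pi(W\cap G_n)$ for $n<N$. So we need only find one
$N$ for which $\pi(W\cap Z_N)$ is c.e. Apply Lemma~\ref{cover}. If
$Z_N\subseteq W$, then $\pi(W\cap Z_N)=Z_N$. Otherwise take $N$ so large
that $W\cap Z_N\subseteq D_E$ and \eqref{star} holds for all $v$ in the
finite set $E$. Then
\[
\pi(W\cap Z_N)=\{d(\Lambda v,i): v\in E,\ i\in\omega,\
d(v,i)\in W\cap Z_N\},
\]
which is c.e. Since \eqref{star} is symmetric, the same argument applies
to $\pi^{-1}$ and $\Lambda^{-1}$.
\end{proof}

\subsection{Coding Finite Trees}

\begin{definition}
An array on a finite tree is \emph{tree-like} if the boundaries $F_\chi$
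of its rows behave as follows: $F_\chi$ is empty iff $\chi=\lambda$; it is
a single point if $|\chi|=1$; and
\begin{equation}\label{tree}
F_\chi\cap F_\xi=F_{\chi\wedge\xi},\qquad\qquad
F_\chi'=F_{\chi^-}\quad(\chi\ne\lambda).
\end{equation}
\end{definition}

\begin{lemma}\label{treesum}
Suppose each $V_n$ is a tree and each $b_n$ is tree-like. In the sum, let
$F_\chi=\partial D_\chi$. Then $F_\lambda=\{\infty\}$, and for
$\chi,\xi\in V_N$ the equations \eqref{tree} hold inside $[Z_N]$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{infinity}. For $n\ge N$, the homeomorphism $r_n$ carries the
equations for $b_n$ to the clopen set $[R_n]$. On $[G_n]$ all the sets are
empty. The remaining point $\infty$ lies in every $F_\chi$. If
$\chi\ne\lambda$, it also lies in $F_\chi'$, because $F_\chi$ meets
$[R_n]$ for all $n\ge N$.
\end{proof}

\begin{lemma}\label{finite}
Effectively in $n$ and $h\le n$, we can find a tree-like array on
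$n^{\le h}$ which realizes every automorphism of $n^{\le h}$.
\end{lemma}

\begin{proof}
For $h=0$, let $b(\lambda,k)=2k$. Suppose $b$ works for some $h<n$, and let
$d$ be the sum of the constant sequence $b,b,\dots$. There are infinitely
many packets and each uses every label, so $d$ is total. It is one-to-one
by Lemma~\ref{basic}(2), as $Z_0=\omega$, and it is not onto by
Lemma~\ref{infinity}. So $d$ is an array on $n^{\le h}$ with rows
$D_\chi$. By Lemma~\ref{glue}, it realizes every automorphism of
$n^{\le h}$. By Lemma~\ref{treesum}, the sets $\partial D_\chi$ satisfy
\eqref{tree} on all of $\U$, and $\partial D_\lambda$ is a single point.

Now put $n$ copies of $d$ side by side and add a root. For $l<n$, let
$u_l(x)=2(nx+l)+1$. The ranges of the $u_l$ partition the odd numbers.
Define an array on $n^{\le h+1}$ by
\[
b^+(\lambda,k)=2k,\qquad\qquad b^+(\seq{l}\chi,k)=u_l(d(\chi,k)).
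\]
The row of $\lambda$ has empty boundary. The row of $\seq{l}\chi$ has
boundary $u_l(\partial D_\chi)$, and for different $l$ these lie in
disjoint clopen sets. So $b^+$ is tree-like.

An automorphism of $n^{\le h+1}$ has the form
$\seq{l}\chi\mapsto\seq{\sigma(l)}\Lambda_l(\chi)$, where $\sigma$ permutes
$\{0,\dots,n-1\}$ and each $\Lambda_l$ is an automorphism of $n^{\le h}$.
Let $\pi_l$ witness that $d$ realizes $\Lambda_l$. The admissible
permutation which fixes the even numbers and sends $u_l(x)$ to
$u_{\sigma(l)}(\pi_l(x))$ witnesses that $b^+$ realizes the given
automorphism.
\end{proof}

\subsection{Coding All the Trees at Once}\label{coding}

Let $T_0,T_1,\dots$ be uniformly computable trees. Join them into one
computable tree
\[
T=\{\lambda\}\cup\{\seq{m}\chi: m\in\omega,\ \chi\in T_m\}.
\]
Let $V_n=T\cap n^{\le n}$. Let $b_n$ be the restriction to $V_n$ of the
array on $n^{\le n}$ given by Lemma~\ref{finite}. Then $b_n$ is tree-like.
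It also realizes every automorphism $\Lambda$ of $T$. Indeed, the
restriction of $\Lambda$ to $V_n\cap\Lambda^{-1}(V_n)$ is an isomorphism
between two subtrees of $n^{\le n}$, and it extends, level by level, to an
automorphism of $n^{\le n}$.

From now on $D_\chi$, $Z_n$, $R_n$, $G_n$, $r_n$, and $\infty$ refer to the
sum of these $b_n$, and $F_\chi=\partial D_\chi$.

We would like to take $A_m=D_{\seq{m}}$. But $\seq{m}\in V_n$ only when
$n>m$, so $D_{\seq{m}}$ lacks $m$ pieces which $D_{\seq{0}}$ has. We supply
them inside $R_0$. For $n\ge1$, let $P_n=B_{n,\seq{0}}$. Some automorphism
of $n^{\le n}$ takes $\seq{0}$ to any given $\seq{m}$ with $m<n$, so
Lemma~\ref{finite} gives
\begin{equation}\label{rows}
B_{n,\seq{m}}\approx P_n\qquad(m<n).
\end{equation}
Define
\[
A_m=(D_{\seq{m}}-R_0)\ \cup\
r_0(\emptyset\oplus\omega\oplus P_1\oplus\dots\oplus P_m),
\]
where the join uses the residue classes modulo $m+2$. Since $r_0$ is one
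fixed increasing computable function, the sets $A_m$ are uniformly c.e.

\subsection{Isomorphic Trees Give the Same Orbit}

\begin{lemma}\label{same}
If $T_m\cong T_{\mhat}$, then $A_m\approx A_{\mhat}$.
\end{lemma}

\begin{proof}
Some automorphism $\Lambda$ of $T$ sends $\seq{m}$ to $\seq{\mhat}$. By
Lemma~\ref{glue}, there are an admissible $\pi$ and an $N>m,\mhat$ with
$\pi(Z_N)=Z_N$ and $\pi(A_m\cap Z_N)=A_{\mhat}\cap Z_N$. So the traces of
$A_m$ and $A_{\mhat}$ on $Z_N$ are automorphic.

Divide $\omega-Z_N$ into infinite computable sets $Q_0,\dots,Q_{N-1}$ as
follows. For $1\le n\le m$, let $Q_n$ be the part of $R_0$ on which we put
$P_n$. For $m<n<N$, let $Q_n=R_n$. Let $Q_0$ be what remains. By
Lemma~\ref{basic}(3) and \eqref{rows}, the trace of $A_m$ on $Q_n$ is
automorphic to $P_n$ for $1\le n<N$. The trace on $Q_0$ is computable by
Lemma~\ref{basic}(3) and~(4). It is infinite and coinfinite because of the
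summands $\omega$ and $\emptyset$, so it is automorphic to the set of even
numbers.

Up to $\approx$, these $N$ traces do not depend on $m$. Divide
$\omega-Z_N$ in the same way for $\mhat$, and match the pieces as in
Section~\ref{prelim}.
\end{proof}

\subsection{Automorphisms Preserve Paths}

Say that an equation or inclusion holds \emph{near $\infty$} if it holds
once both sides are intersected with some $Z_n$ (for subsets of $\omega$)
or with some $[Z_n]$ (for subsets of $\U$). By Lemma~\ref{treesum}, each
instance of \eqref{tree} holds near $\infty$.

\begin{lemma}\label{paths}
If $A_m\approx A_{\mhat}$ and $T_m$ has an infinite path, then so does
$T_{\mhat}$.
\end{lemma}

\begin{proof}
Let $\pi$ be admissible with $\pi(A_m)=A_{\mhat}$.

\smallskip
\emph{Step 1: $\pi$ fixes $\infty$.} By Lemma~\ref{infinity},
$\partial A_m$ consists of $\infty$, one point in each $[R_n]$ with $n>m$,
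and $m$ points in $[R_0]$. So $\infty$ is its only limit point. The same is
true of $\partial A_{\mhat}$. Hence $\pi(\infty)=\infty$, and so $\pi$ and
$\pi^{-1}$ preserve equations and inclusions which hold near $\infty$.

\smallskip
\emph{Step 2: For each $\chi\in T$ there is a finite $E\subseteq T$ such
that $\pi(F_\chi)\subseteq\bigcup_{\zeta\in E}F_\zeta$ near $\infty$.}
By Lemma~\ref{infinity} and Step~1, $\pi(D_\chi)$ contains no member of
$\infty$. So Lemma~\ref{cover} gives a finite $E$ with
$\pi(D_\chi)\subseteq D_E$ near $\infty$. For the same reason,
$\pi^{-1}(D_E)\subseteq D_\chi\cup D_H$ near $\infty$, for some finite $H$
with $\chi\notin H$. By Lemma~\ref{basic}(2), $D_\chi$ and $D_H$ are
disjoint near $\infty$. So, near $\infty$, the set $D_E$ is the disjoint
union of the c.e.\ sets $\pi(D_\chi)$ and $D_E\cap\pi(D_H)$. By
Lemma~\ref{boundary},
\[
\pi(F_\chi)=\partial\pi(D_\chi)\subseteq\partial D_E\subseteq
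\bigcup_{\zeta\in E}F_\zeta\qquad\text{near }\infty.
\]

\emph{Step 3: Finding the path.} Call a subset of $\U$ \emph{large} if it
meets every $[Z_n]$. If a finite union is large, then so is one of its
terms. For $\zeta\ne\lambda$, let $S_\zeta=F_\zeta-F_{\zeta^-}$. Since
$F_\lambda=\{\infty\}$, each $F_\xi$ is covered by $\{\infty\}$ and the
sets $S_\zeta$ with $\lambda\ne\zeta\preceq\xi$.

Let $\seq{m}=\chi_1\prec\chi_2\prec\cdots$ be a path in $T$, with
$|\chi_j|=j$, and let $Y_j=\pi(F_{\chi_j})$. By \eqref{tree},
$Y_j=Y_{j+1}'$ near $\infty$. We find nodes
$\seq{\mhat}=\xi_1\prec\xi_2\prec\cdots$ of $T$ such that each
$Y_j\cap S_{\xi_j}$ is large. This will prove the lemma.

Near $\infty$ we have
$Y_1=\pi(\partial A_m)=\partial A_{\mhat}=F_{\seq{\mhat}}$. As
$S_{\seq{\mhat}}$ is large, $\xi_1=\seq{\mhat}$ works.

Suppose we have $\xi_j$. By Step~2, near $\infty$ the set $Y_{j+1}$ is
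covered by $\{\infty\}$ and the sets $S_\zeta$, for $\zeta$ in some finite
$E\subseteq T-\{\lambda\}$. Taking limit points,
\[
Y_j=\bigcup_{\zeta\in E}(Y_{j+1}\cap S_\zeta)'\qquad\text{near }\infty.
\]
So there is a $\zeta\in E$ for which
$(Y_{j+1}\cap S_\zeta)'\cap S_{\xi_j}$ is large. Since each $[Z_n]$ is
open, $Y_{j+1}\cap S_\zeta$ is large. Since
$S_\zeta'\subseteq F_\zeta'=F_{\zeta^-}$ near $\infty$, the set
$F_{\zeta^-}\cap S_{\xi_j}$ is large too.

If $\xi_j\not\preceq\zeta^-$, then $\zeta^-\wedge\xi_j\preceq\xi_j^-$, so
\eqref{tree} gives $F_{\zeta^-}\cap F_{\xi_j}\subseteq F_{\xi_j^-}$ near
$\infty$. Then $F_{\zeta^-}\cap S_{\xi_j}$ is not large, a contradiction.
Hence $\xi_j\preceq\zeta^-\prec\zeta$, and we let $\xi_{j+1}=\zeta$.
\end{proof}

All three parts of the plan are now done, and Theorem~\ref{main} follows.

\section{The Orbit and $\D$-hhsimple Sets}

Let $\D(A)$ be the ideal of $\E$ generated by $A$ and the c.e.\ sets
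disjoint from $A$. Following Herrmann and Kummer \cite{HK}, $A$ is
\emph{$\D$-hhsimple} if $\E$ modulo $\D(A)$ is a Boolean algebra. The
introduction of \cite{CGL} records as open whether the set in
Theorem~\ref{main} can be $\D$-hhsimple. The proof above answers this.

\begin{corollary}
The set $A$ in Theorem~\ref{main} can be chosen $\D$-hhsimple.
\end{corollary}

\begin{proof}
Call $p\in\U$ \emph{good for $X$} if for every c.e.\ $W$ there is an
$R\in p$ such that $R\subseteq W$ or $(W\cap R)-X$ is c.e. Every point
outside $\partial X$ is good for $X$. In any sum, $\infty$ is good for each
$D_v$. Indeed, in the second case of Lemma~\ref{cover},
Lemma~\ref{basic}(2) gives
$(W\cap Z_n)-D_v=W\cap Z_n\cap D_{E-\{v\}}$ for large $n$.

Thus $\infty$ is good for $A_m$. Every other point of $\partial A_m$
contains a computable set on which the trace of $A_m$ is the set
$D_\lambda$ of one of the sums in Lemma~\ref{finite}, and it corresponds to
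the point $\infty$ of that sum. So all points are good for $A_m$. By
compactness of $\U$, every c.e.\ $W$ has a computable subset $R$ such that
$(W-R)-A_m$ is c.e. Hence $W$ equals the complemented element $R$ modulo
$\D(A_m)$.
\end{proof}

\section{On the Trees of Theorem~\ref{folklore}}\label{trees}

The argument here is standard. A version of it, credited to Greenberg, is
in \cite[Section~5]{CDH}. We use three classical facts.
\begin{enumerate}
\item (Kleene; see \cite[Chapter~16]{Rogers}.) For each $\Sigma^1_1$ set
$C$ there are uniformly computable trees $Q_m$ such that $Q_m$ has an
infinite path iff $m\in C$.
\item (Kleene; see \cite[Chapter~16]{Rogers}.) Some computable tree $Q$
has an infinite path but no hyperarithmetic one.
\item (Harrison \cite{Harrison}.) A computable linear ordering which has an
infinite descending sequence, but no hyperarithmetic one, has order type
$\wock(1+\eta)+\rho$ for some ordinal $\rho<\wock$. Here $\eta$ is the
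order type of the rationals.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{folklore}]
Form the tree of pairs of strings of equal length, one from $Q_m$ and one
from $Q$. It has an infinite path iff $m\in C$, and it has no
hyperarithmetic path. Let $K_m$ be its Kleene--Brouwer ordering, which is a
well-ordering iff $m\notin C$. An infinite descending sequence in $K_m$
converges coordinatewise to a path, so no such sequence is hyperarithmetic.

Let $L_m=K_m+K_m+\cdots$. If $m\notin C$, then $L_m$ is a well-ordering. If
$m\in C$, then by (3) $L_m$ has order type $\wock(1+\eta)$, because
$\rho+\wock=\wock$ and $(1+\eta)+(1+\eta)+\cdots=1+\eta$. Take $T_m$ to be
the tree of finite strictly descending sequences in $L_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cholak}
P.~Cholak, The translation theorem, \emph{Arch. Math. Logic} 33 (1994),
87--108.

\bibitem{CDH}
P.~Cholak, R.~Downey, and L.~Harrington, On the orbits of computably
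enumerable sets, \emph{J. Amer. Math. Soc.} 21 (2008), 1105--1135.
References are to the version arXiv:math/0607264.

\bibitem{CDHsurvey}
P.~Cholak, R.~Downey, and L.~Harrington, The complexity of orbits of
computably enumerable sets, \emph{Bull. Symbolic Logic} 14 (2008), 69--87.

\bibitem{CDHerr}
P.~Cholak, R.~Downey, and E.~Herrmann, Some orbits for $\E$, \emph{Ann.
Pure Appl. Logic} 107 (2001), 193--226.

\bibitem{CGL}
P.~Cholak, P.~Gerdes, and K.~Lange, $\D$-maximal sets, \emph{J. Symbolic
Logic} 80 (2015), 1182--1210; arXiv:1401.1266.

\bibitem{CH}
P.~Cholak and L.~Harrington, Extension theorems, orbits, and automorphisms
of the computably enumerable sets, \emph{Trans. Amer. Math. Soc.} 360
(2008), 1759--1791.

\bibitem{Friedberg}
R.~Friedberg, Three theorems on recursive enumeration, \emph{J. Symbolic
Logic} 23 (1958), 309--316.

\bibitem{Harrison}
J.~Harrison, Recursive pseudo-well-orderings, \emph{Trans. Amer. Math.
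Soc.} 131 (1968), 526--543.

\bibitem{HK}
E.~Herrmann and M.~Kummer, Diagonals and $\D$-maximal sets, \emph{J.
Symbolic Logic} 59 (1994), 60--72.

\bibitem{Rogers}
H.~Rogers, Jr., \emph{Theory of Recursive Functions and Effective
Computability}, McGraw-Hill, New York, 1967.

\bibitem{Soare74}
R.~Soare, Automorphisms of the lattice of recursively enumerable sets I:
maximal sets, \emph{Ann. of Math. (2)} 100 (1974), 80--120.

\bibitem{Soare87}
R.~Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer-Verlag,
Heidelberg, 1987.

\end{thebibliography}

\end{document}
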